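\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\cS{{\cal S}}
\def\cX{{\cal X}}
\def\hcX{\widehat{\cal X}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\wh#1{\widehat{#1}}
\def\td#1{\widetilde{#1}}

\begin{document}

\title{Joint Universal Lossy Coding and Identification\\
of Mixing Sources: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raginsky showed that a smoothly parametrized class of algebraically $\beta$-mixing sources can be compressed and identified by a single sequence of variable-rate lossy codes. At block length $n$, the Lagrangian redundancy and the identification error are both $O(\sqrt{V_n\log n/n})$, where $V_n$ is a Vapnik--Chervonenkis dimension attached to the class. We give a short, self-contained proof based on maximum likelihood over a finite grid. The proof needs no assumption on $V_n$, and it improves the two bounds to $O(\log n/n)$ and $O(\sqrt{\log n/n})$, respectively.
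\end{abstract}

\section{Introduction}
\label{sec:intro}

A two-stage code first names a model of the source and then describes the data with a code designed for that model. In Rissanen's lossless scheme \cite{Ris84} the model is a quantized maximum-likelihood (ML) estimate, so the decoder learns the source along with the data. For lossy coding of parametric sources, Chou, Effros and Gray \cite{ChoEffGra96} obtained redundancy $O(\log n/n)$ by choosing the second-stage code that does best on the current block. That choice comes with no guarantee of identification.

Raginsky constructed lossy codes that do identify the source, first for i.i.d.\ sources \cite{Rag08} and then for stationary mixing sources \cite{Rag07}. The latter theorem is our subject. Its proof, given in full in \cite{Rag09}, is the only one we know of. It estimates the source by the minimum-distance method and controls the error through the Vapnik--Chervonenkis (VC) inequalities. The estimate is then located in an infinite random database, and the waiting time is analyzed and sent with an Elias code. Finally, structural results on Lagrange-optimal quantizers bound the cost of the second stage.

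None of these tools is needed. Our observation is that a grid of polynomial size is already so fine that the \emph{entire training sample} is, up to a summable error in variational distance, an i.i.d.\ sample from one grid point. We may therefore treat the source as a member of a known finite family, where ML estimation is analyzed by the Cauchy--Schwarz inequality and a union bound. The encoder then tries the codes of all grid points near the estimate and keeps the best one. Both assertions of the theorem follow from the probability of a single event.

The individual ingredients are classical. Trying several codes on the current block is the idea of \cite{ChoEffGra96}. Minimum-cost encoding comes from \cite{ChoLooGra89}, and mismatch bounds like the one in our Step~1 are standard \cite{Lin01,Rag09}. We keep the blocking device \cite{Yu94} and the block layout used in \cite{Rag07}. The Bhattacharyya bound for likelihood estimation over a discrete family is familiar from minimum-complexity estimation \cite{BarCov91,BriKlu18}. Finite covers were used for joint coding and identification by Silva and Derpich \cite{SilDer18}, who treat memoryless sources at fixed rate with the skeleton estimator. The proof below does not rely on any result from these works.

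\section{Preliminaries}
\label{sec:prelims}

The setting is that of \cite{Rag07}. The source $\{X_i\}_{i\in\Z}$ takes values in a Polish space $\cX$. Its law belongs to a family $\{P_\theta:\theta\in\Lambda\}$ of stationary ergodic process distributions, where $\Lambda\subseteq\R^k$ is open and nonempty. We write $X_i^j=(X_i,\ldots,X_j)$. The law $P^n_\theta$ of $X^n_1$ has a density $p^n_\theta$ with respect to $\mu^n$, for a fixed $\sigma$-finite measure $\mu$.

Let $\hcX$ be a Polish reproduction alphabet and $\rho:\cX\times\hcX\to[0,\rho_{\max}]$ a bounded measurable distortion function. (In \cite{Rag07}, $\rho$ must also be a metric.) Let $\rho_n$ be the average of $\rho$ over $n$ coordinates, and let $|s|$ be the length of a binary string $s$. We write $\log$ for the binary logarithm.

An $(n,m)$-block code $C^{n,m}$ consists of a prefix-free set $\cS\subseteq\{0,1\}^*$, a measurable encoder $f:\cX^n\times\cX^m\to\cS$, and a decoder $\varphi:\cS\to\hcX^n$. The encoder sees the current block and the $m$ symbols before it, and emits $S=f(X^n_1,X^0_{-m+1})$. For $\lambda>0$, the \emph{Lagrangian} of the code and its optimal value are
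\begin{align*}
L_\theta(C^{n,m},\lambda)&=\E_\theta\big\{\rho_n(X^n_1,\varphi(S))+\lambda|S|/n\big\},\\
\wh L^n_\theta(\lambda)&=\inf_m\inf_{C^{n,m}}L_\theta(C^{n,m},\lambda).
\end{align*}

The \emph{variational distance} is $d(P,Q)=2\sup_A|P(A)-Q(A)|=\int|p-q|$, and we put $d_n(\theta,\theta')=d(P^n_\theta,P^n_{\theta'})$. Passing to marginals cannot increase $d$, and $d(P\times R,Q\times R)=d(P,Q)$ for every probability measure $R$. If $h$ takes values in an interval of length $b$, then subtracting the midpoint of the interval gives
\begin{equation}
|\E_Ph-\E_Qh|\le (b/2)\,d(P,Q).
\label{eq:osc}
\end{equation}

\section{The results}
\label{sec:results}

Let $\beta_\theta(l)$ be the variational distance, under $P_\theta$, between the joint law of $(X^0_{-\infty},X^\infty_l)$ and the product of its two marginals. We use the first two of the three conditions of \cite{Rag07}. Constants in $O(\cdot)$ may depend on $\theta$ and on the other fixed quantities, but not on $n$.

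\smallskip
\noindent\emph{Condition 1.} For some $r>0$, every $\theta\in\Lambda$ satisfies $\beta_\theta(l)=O(l^{-r})$.

\smallskip
\noindent\emph{Condition 2.} Each $\theta\in\Lambda$ has constants $\delta_\theta,c_\theta>0$ such that $d_n(\theta,\theta')\le c_\theta\sqrt n\,\|\theta-\theta'\|$ for all $n$ and all $\theta'\in\Lambda$ with $\|\theta-\theta'\|<\delta_\theta$.

\begin{theorem}
\label{thm:main}
Assume Conditions 1 and 2, fix $\lambda,\eta>0$, and let $m_n=n(n+\lceil n^{(2+\eta)/r}\rceil)$. There are codes $C^{n,m_n}_*$ such that, for every $\theta\in\Lambda$,
\begin{equation}
L_\theta(C^{n,m_n}_*,\lambda)-\wh L^n_\theta(\lambda)\le\frac{4k\lambda\log n}{n}+O\Big(\frac1n\Big).
\label{eq:redundancy}
\end{equation}
In addition, the encoder's output specifies a parameter $\wh\theta\in\Lambda$ for which, as $n\to\infty$,
\begin{equation}
d_n(\theta,\wh\theta)=O\Big(\sqrt{k\log n/n}\Big)\qquad P_\theta\text{-a.s.}
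\label{eq:identification}
\end{equation}
\end{theorem}

The third condition of \cite{Rag07} concerns the sets $A_{\theta,\theta'}=\{x^n:p^n_\theta(x^n)>p^n_{\theta'}(x^n)\}$, $\theta\ne\theta'$. Their VC dimension $V_n$ is the supremum of the sizes of finite sets $F\subseteq\cX^n$ all of whose subsets have the form $F\cap A_{\theta,\theta'}$. The condition asks that $V_n$ be finite and $o(n/\log n)$.

\begin{corollary}[Theorem 1 of \cite{Rag07}]
\label{cor:rag}
Under the assumptions of \cite{Rag07}, there are codes with memory lengths $m_n$ whose Lagrangian redundancy and almost-sure identification error are $O(\sqrt{V_n\log n/n})$ for every $\theta\in\Lambda$.
\end{corollary}

Indeed, take $P_\theta\ne P_{\theta'}$ in the class.\footnote{If all the $P_\theta$ coincide, there is nothing to identify. An optimal code for the one source, whose existence \cite{Rag07} assumes, then has zero redundancy.} For all large $n$ their $n$-dimensional marginals differ, so some point lies in $A_{\theta,\theta'}$, and hence outside $A_{\theta',\theta}$. Thus $V_n\ge1$, and (\ref{eq:redundancy}) and (\ref{eq:identification}) imply the corollary.

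The gap between the rate in Corollary~\ref{cor:rag} and the $O(\log n/n)$ rate of \cite{ChoEffGra96} is interpreted in \cite{Rag09} as the cost of identification. By (\ref{eq:redundancy}), this gap in order can be avoided.

\section{The proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\noindent\emph{The main idea.} The past supplies a short list of plausible models, and the current block selects one of them. Fix any $\theta_*\in\Lambda$ and define the nonempty finite grid
$$
G_n=\{\theta_*\}\cup\big(\Lambda\cap n^{-3}\Z^k\cap[-n,n]^k\big).
$$
Its size $N_n$ is at most $(2n^4+1)^k+1$. Put
$$
l_n=\lceil n^{(2+\eta)/r}\rceil,\qquad \epsilon_n=\sqrt{8\ln(n^2N_n)/n}.
$$
Cut the memory $X^0_{-m_n+1}$ into $n$ consecutive segments of length $n+l_n$, and let $Z_j$ consist of the first $n$ symbols of the $j$th segment.

In Step~1 we attach to each $t\in G_n$ a nearly optimal zero-memory code for $P_t$. Its cost on a block $x$, meaning distortion plus $\lambda$ times rate, is denoted by $g_t(x)$. The encoder of $C^{n,m_n}_*$ acts as follows, breaking ties by a fixed order.
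\begin{enumerate}
\item It finds the point $\td\theta\in G_n$ that maximizes $t\mapsto\prod_{j=1}^np^n_t(Z_j)$.
\item Among the $t\in G_n$ with $d_n(t,\td\theta)\le\epsilon_n$, it finds the point $\wh\theta$ that minimizes $g_t(X^n_1)$.
\item It sends $\wh\theta$ in $\lceil\log N_n\rceil$ bits, followed by the description of $X^n_1$ in the code attached to $\wh\theta$.
\end{enumerate}
The first part has fixed length, so these descriptions are prefix-free. The decoder reads $\wh\theta$ and decodes the rest with the corresponding code. Hence
\begin{equation}
L_\theta(C^{n,m_n}_*,\lambda)=\E_\theta\, g_{\wh\theta}(X^n_1)+\lambda\lceil\log N_n\rceil/n.
\label{eq:total}
\end{equation}

Now fix the true parameter $\theta$, and obtain $\bar\theta$ by rounding each coordinate down to a multiple of $n^{-3}$. Since $\Lambda$ is open, for all large $n$ we have $\bar\theta\in G_n$ and, by Condition~2,
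\begin{equation}
\Delta_n:=d_n(\theta,\bar\theta)\le c_\theta\sqrt k\,n^{-5/2}.
\label{eq:round}
\end{equation}
We consider only such $n$. The event that matters is
$$
B_n=\{d_n(\bar\theta,\td\theta)>\epsilon_n\},
$$
on which $\bar\theta$ is missing from the short list.

\smallskip
\noindent\emph{Step 1: the second-stage codes.} For a decoder $\varphi:\cS\to\hcX^n$, let
$$
g_\varphi(x)=\min_{s\in\cS}\big\{\rho_n(x,\varphi(s))+\lambda|s|/n\big\}.
$$
The minimum is attained because there are finitely many strings of each length. Sending the first minimizer in a fixed enumeration of $\cS$ is a measurable zero-memory encoder with cost $g_\varphi$. No encoder for $\varphi$, whatever its memory, has a smaller cost on any block. Therefore $\wh L^n_t(\lambda)=\inf_\varphi\E_tg_\varphi$ for all $t\in\Lambda$, where $\E_tg_\varphi$ stands for $\E_tg_\varphi(X^n_1)$. Also, if $s_0$ is a shortest string in $\cS$, then
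\begin{equation}
\lambda|s_0|/n\le g_\varphi\le\lambda|s_0|/n+\rho_{\max}.
\label{eq:range}
\end{equation}

For each $t\in G_n$, choose a decoder whose cost function $g_t$ satisfies $\E_tg_t\le\wh L^n_t(\lambda)+1/n$. A code with a single one-bit codeword shows that $\wh L^n_t(\lambda)\le\rho_{\max}+\lambda$, so (\ref{eq:range}) gives
\begin{equation}
0\le g_t\le\E_tg_t+\rho_{\max}\le M:=2\rho_{\max}+\lambda+1.
\label{eq:bounded}
\end{equation}
By (\ref{eq:osc}) and (\ref{eq:range}), replacing $\E_t$ by $\E_\theta$ changes the mean of every $g_\varphi$, and hence the infimum of these means, by at most $\rho_{\max}d_n(\theta,t)/2$. It follows that
\begin{equation}
\E_\theta g_t\le\wh L^n_\theta(\lambda)+1/n+\rho_{\max}d_n(\theta,t).
\label{eq:mismatch}
\end{equation}

\noindent\emph{Step 2: reduction to i.i.d.\ blocks from a grid point.} Let $R=P^n_{\bar\theta}$, and let $Q_j$ be the law of $(Z_1,\ldots,Z_j)$ under $P_\theta$. Consecutive blocks are separated by $l_n$ symbols, so stationarity gives $d(Q_j,Q_{j-1}\times P^n_\theta)\le\beta_\theta(l_n)$ for $j\ge2$. The triangle inequality through $Q_{j-1}\times P^n_\theta$ and $Q_{j-1}\times R$ yields
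$$
d(Q_j,R^{\otimes j})\le\beta_\theta(l_n)+\Delta_n+d(Q_{j-1},R^{\otimes(j-1)}).
$$
Since $d(Q_1,R)=\Delta_n$, we conclude that
\begin{equation}
d(Q_n,R^{\otimes n})\le n\beta_\theta(l_n)+n\Delta_n.
\label{eq:blocking}
\end{equation}

\noindent\emph{Step 3: the probability of $B_n$.} Take $t\in G_n$ with $d_n(\bar\theta,t)>\epsilon_n$, and write $p=p^n_{\bar\theta}$, $q=p^n_t$ and $a=\int\sqrt{pq}\,d\mu^n$. By the Cauchy--Schwarz inequality,
$$
\epsilon_n^2\le\Big(\int|\sqrt p-\sqrt q|\,(\sqrt p+\sqrt q)\Big)^2\le(2-2a)(2+2a),
$$
so $a^2\le1-\epsilon_n^2/4\le e^{-\epsilon_n^2/4}$. Wherever $\td\theta=t$ we have $\prod_jp(z_j)\le\prod_jq(z_j)$, and thus $\prod_jp(z_j)\le\prod_j\sqrt{p(z_j)q(z_j)}$. Integrating gives
$$
R^{\otimes n}(\td\theta=t)\le a^n\le e^{-n\epsilon_n^2/8}=\frac1{n^2N_n}.
$$
Summing over these $t$, we get $R^{\otimes n}(B_n)\le n^{-2}$. By (\ref{eq:blocking}), Condition~1 and (\ref{eq:round}),
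\begin{align}
P_\theta(B_n)&\le n^{-2}+n\beta_\theta(l_n)+n\Delta_n\nonumber\\
&=O(n^{-1-\eta}+n^{-3/2}).
\label{eq:bad}
\end{align}

\noindent\emph{Step 4: identification and redundancy.} The bound (\ref{eq:bad}) is summable. By the Borel--Cantelli lemma, almost surely only finitely many $B_n$ occur. Outside $B_n$,
$$
d_n(\theta,\wh\theta)\le d_n(\theta,\bar\theta)+d_n(\bar\theta,\td\theta)+d_n(\td\theta,\wh\theta)\le\Delta_n+2\epsilon_n,
$$
which proves (\ref{eq:identification}).

Outside $B_n$ the point $\bar\theta$ is on the short list, so $g_{\wh\theta}(X^n_1)\le g_{\bar\theta}(X^n_1)$. On $B_n$ we use (\ref{eq:bounded}). Together with (\ref{eq:mismatch}) for $t=\bar\theta$, this gives
$$
\E_\theta\, g_{\wh\theta}(X^n_1)\le\wh L^n_\theta(\lambda)+1/n+\rho_{\max}\Delta_n+MP_\theta(B_n).
$$
The last three terms are $O(1/n)$ by (\ref{eq:round}) and (\ref{eq:bad}). Substituting into (\ref{eq:total}) and using $\log N_n\le4k\log n+O(1)$ proves (\ref{eq:redundancy}). \hfill$\blacksquare$

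\smallskip
\noindent\emph{Remark.} The scheme of \cite{Rag07} selects its second-stage code from the past alone. The theorem does not require this, but it can be arranged by taking $\wh\theta=\td\theta$. The proof of (\ref{eq:identification}) is unchanged. Since $l_n$ symbols separate $Z_n$ from $X^n_1$, the law of $(\td\theta,X^n_1)$ is within $\beta_\theta(l_n)$ of the product of its marginals. By (\ref{eq:osc}), (\ref{eq:bounded}) and (\ref{eq:mismatch}),
$$
\E_\theta\, g_{\td\theta}(X^n_1)\le\wh L^n_\theta(\lambda)+\tfrac1n+\rho_{\max}\E_\theta d_n(\theta,\td\theta)+M\beta_\theta(l_n),
$$
and $\E_\theta d_n(\theta,\td\theta)\le\Delta_n+\epsilon_n+2P_\theta(B_n)$. This variant therefore has redundancy $O(\sqrt{\log n/n})$, which still gives Corollary~\ref{cor:rag}.

\section{Examples}
\label{sec:examples}

\noindent{\bf Previously treated families.} Gaussian i.i.d., Gaussian autoregressive and hidden Markov sources are discussed in \cite{Rag07,Rag09}. Only the mixing and smoothness checks made there are needed for Theorem~\ref{thm:main}. For hidden Markov sources, the estimate $V_n=O(\log n)$ of \cite{Rag07} leads to the bound $O(\log n/\sqrt n)$, so the order of the identification error improves along with that of the redundancy.

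\smallskip
\noindent{\bf A family of infinite VC dimension.} Let $\mu$ be the uniform probability measure on $\cX=[-1,1]$. For $\theta\in\R$, let $P_\theta$ be i.i.d.\ with density $p_\theta(x)=1+\frac12\sin\theta x$. Condition~1 holds because $\beta_\theta\equiv0$. The single-letter relative entropy, in nats, is at most
$$
\int\frac{(p_\theta-p_{\theta'})^2}{p_{\theta'}}\,d\mu\le\frac{(\theta-\theta')^2}{2}.
$$
Pinsker's inequality $d(P,Q)\le\sqrt{2D(P\|Q)}$ then gives $d_n(\theta,\theta')\le\sqrt n\,|\theta-\theta'|$, which is Condition~2.

On the other hand, $V_n=\infty$ for every $n$, by the textbook argument for sine functions. Given $b_1,\ldots,b_J\in\{0,1\}$, put $\theta=\pi(1+\sum_ib_i2^i)$. Modulo $2$, the number $2^{-j}\theta/\pi$ lies in $(b_j,b_j+1)$, so the point $(2^{-j},0,\ldots,0)$ belongs to $A_{\theta,0}$ exactly when $b_j=0$. This family is thus covered by Theorem~\ref{thm:main} although it fails the third condition of \cite{Rag07}.

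\end{document}
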